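\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\proof{\noindent{\bf Proof.}\hspace{2mm}}
\def\qed{$\Box$\medbreak}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cvx{\sqsubseteq}
\def\raj{\restriction}
\def\con{{}^\frown}

\title{Sierpi\'nski's problems on powers of linear orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We apply a construction of Hyttinen, Shelah and V\"a\"an\"anen
\cite{HSV} to the arithmetic of linear orders. If $A$ and $B$ are
linear orders, $A\times B$ is their Cartesian product with the
lexicographic order. It arises from $A$ when every point is replaced
by a copy of $B$. (In \cite{HSV} and \cite{Si} it is written
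$B\cdot A$.) The product is associative up to isomorphism, and $X^n$
is the product of $n$ copies of $X$.

Davis and Sierpi\'nski \cite{DS} found non-isomorphic orders with
isomorphic squares. In 1958 Sierpi\'nski \cite{Si} asked:
\begin{description}
\item[(a)] Are there linear orders with $X^2\cong Y^2$ but
$X^3\not\cong Y^3$?
\item[(b)] Are there linear orders with $X^3\cong Y^3$ but
$X^2\not\cong Y^2$?
\end{description}
Ervin \cite{E1,E2} solved other problems from the same book, including
the cube problem, and recorded these two as open. We know of no later
solution. They are answered by the cases $p=2$ and $p=3$ of our first
result.

\begin{theorem}\label{period}
For every integer $p\ge1$ there are linear orders $X$ and $Y$ of
cardinality $2^{\aleph_0}$ such that for all $n\ge1$,
\[X^n\cong Y^n\iff p\mbox{ divides }n.\]
\end{theorem}

The powers of a single order cannot be periodic in this way. Ervin
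\cite{E1} proved that $W^r\cong W$ for some $r\ge2$ implies
$W^2\cong W$. If $X^n\cong X^m$ with $1\le n<m$, then the types of
$X^n,X^{n+1},\dots$ form a finite group, which by Ervin's theorem is
trivial. So the sequence of powers either never repeats, or is constant
from the first repeated term on. We show that this is the only
restriction.

\begin{theorem}\label{threshold}
For every integer $k\ge1$ there is a linear order $X$ of cardinality
$\aleph_1$ such that for $1\le n<m$,
\[X^n\cong X^m\iff n>k.\]
In particular, if $Y=X^{k+1}$, then $X^n\cong Y^n$ if and only if $n>k$.
\end{theorem}

For $k=2$ this answers (b) with orders of cardinality $\aleph_1$.
Proposition~\ref{small} does the same for (a). All results are proved
in ZFC.

The idea taken from \cite[Section 1]{HSV} is as follows. A recursively
defined order can be made to absorb prescribed sums of itself, and this
yields isomorphisms. On the other hand, what is placed right after the
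limit cuts of a long sum is an invariant modulo the cub filter. In
\cite{HSV} the two facts produce a non-determined
Ehrenfeucht--Fra\"\i ss\'e game. Here we follow how the invariant
changes under multiplication.

The closest earlier work is Ervin's. Sums indexed by $A^\omega$, their
use in solving $A^p\times X\cong X$, and the alternating cub argument
for $A=\omega_1^*+\omega_1$ come from \cite{E1,E2}. The new step in
Theorem~\ref{period} is to take powers of $A$ itself as the summands.

\medskip
{\bf Notation:} $A^*$ is the reverse of $A$, and $A^0=1$ is the
one-point order. We often use that
$(\sum_{a\in A}B_a)\times C\cong\sum_{a\in A}(B_a\times C)$. We write
$B\cvx A$ if $B$ is isomorphic to a convex subset of $A$. Then
$B\times C\cvx A\times C$. Also $C\cvx A\times C$ for nonempty $A$. We
write $A\sim B$ if $A$ and $B$ have isomorphic nonempty final segments.
This is an equivalence relation on nonempty orders, and $A\sim B$
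implies $A\times C\sim B\times C$ for nonempty $C$. ``Cub'' means
closed and unbounded in $\omega_1$.

\section{Getting a prescribed period}

This section contains the proof of Theorem~\ref{period}. We begin with
the standard cub argument behind all our non-isomorphism results. It is
also used with the orders reversed.

\begin{lemma}\label{cub}
Let $P=\sum_{\xi<\omega_1}P_\xi$ and $Q=\sum_{\xi<\omega_1}Q_\xi$ have
nonempty summands. Let $f$ be an isomorphism between nonempty final
segments of $P$ and $Q$. Then for a cub set of $\alpha$, $f$ maps
$P_{\ge\alpha}=\sum_{\xi\ge\alpha}P_\xi$ onto
$Q_{\ge\alpha}=\sum_{\xi\ge\alpha}Q_\xi$.
\end{lemma}

\proof Fix $\xi_0$ such that $P_{\ge\xi_0}$ lies in the domain of $f$
and $Q_{\ge\xi_0}$ in its range. For $\xi\ge\xi_0$ choose $h(\xi)$ with
$f[P_{\ge\xi}]\supseteq Q_{\ge h(\xi)}$ and
$f^{-1}[Q_{\ge\xi}]\supseteq P_{\ge h(\xi)}$. Let $\alpha>\xi_0$ be a
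limit ordinal closed under $h$. Then
$f[P_{\ge\alpha}]=\bigcap_{\xi_0\le\xi<\alpha}f[P_{\ge\xi}]
\supseteq Q_{\ge\alpha}$. The other inclusion is symmetric. \qed

Let $A=\omega_1^*+\omega_1$, with its elements named as in
\[\dots<1^-<0^-<0^+<1^+<\dots.\]
Let $U$ be the set of finite-to-one sequences $u:\omega\to A$, ordered
lexicographically. Then $|U|=\aleph_1^{\aleph_0}=2^{\aleph_0}$. Let
$\sigma u$ be $u$ with its first term deleted. The map
$u\mapsto(u(0),\sigma u)$ is an isomorphism $U\cong A\times U$.

Call $u,v\in U$ equivalent if $\sigma^mu=\sigma^nv$ for some $m,n$. No
member of $U$ is eventually periodic, so $n-m$ is then determined by
$u$ and $v$. Choose a representative $v$ in each class, and put
$e(u)=n-m$ for $u$ in that class. The function $e:U\to\Z$ satisfies
\[e(\sigma u)=e(u)+1.\]

\begin{definition}
Fix $p\ge1$. For $i\in\Z$ let $[i]\in\{0,\dots,p-1\}$ be its residue
modulo $p$. Define
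\[X_{0,i}=A^{[i]},\qquad X_{n+1,i}=\sum_{u\in U}X_{n,\,e(u)+i}.\]
\end{definition}

These orders depend only on $n$ and $[i]$. For $n\ge1$ they have
cardinality $2^{\aleph_0}$.

\begin{lemma}\label{product}
If $n,m\ge1$, then $X_{n,i}\times X_{m,j}\cong X_{n+m,\,i+j}$.
\end{lemma}

\proof The isomorphism $U\cong A\times U$ gives
\[A\times X_{m,j}\cong\sum_{u\in U}X_{m-1,\,e(\sigma u)+j}=X_{m,\,j+1}.\]
Applying this $[i]$ times, we get
$X_{0,i}\times X_{m,j}\cong X_{m,\,i+j}$. So the formula holds for
$n=0$ and all $i$. If it holds for $n$ and all $i$, then
\[X_{n+1,i}\times X_{m,j}\cong
\sum_{u\in U}\bigl(X_{n,\,e(u)+i}\times X_{m,j}\bigr)\cong
\sum_{u\in U}X_{n+m,\,e(u)+i+j}=X_{n+m+1,\,i+j}.\]
\qed

\begin{lemma}\label{branch}
Let $K=\sum_{u\in U}J_u$ and $K'=\sum_{u\in U}J'_u$ have nonempty
summands, and let $f:K\to K'$ be an isomorphism. Then $f[J_u]=J'_u$ for
some $u\in U$.
\end{lemma}

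\proof For a finite sequence $s$ from $A$, let $K_s$ be the union of
the $J_u$ with $u$ extending $s$. It is nonempty and convex, and
$K_s=\sum_{a\in A}K_{s\con a}$. Let $K_{<s}$ be the set of points below
$K_s$, and let $K_{\le s}=K_{<s}\cup K_s$. Use the same notation for
$K'$. We choose $\alpha_0<\alpha_1<\dots$ so that the sequence
$u=(\alpha_0^+,\alpha_1^-,\alpha_2^+,\alpha_3^-,\dots)$ satisfies
\[f[K_{\le u\raj n}]=K'_{\le u\raj n}\ \ (n\mbox{ even}),\qquad
f[K_{<u\raj n}]=K'_{<u\raj n}\ \ (n\mbox{ odd}).\]
For $n=0$ this says $f[K]=K'$. Suppose $s=u\raj n$ has been chosen.

If $n$ is even, then $\sum_{\xi<\omega_1}K_{s\con\xi^+}$ is a final
segment of $K_{\le s}$, and likewise in $K'$. By Lemma~\ref{cub} there
is $\alpha_n$, larger than the earlier ordinals, such that $f$ maps
$\bigcup_{\xi\ge\alpha_n}K_{s\con\xi^+}$ onto the corresponding subset
of $K'$. Removing this set from $K_{\le s}$ leaves
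$K_{<s\con\alpha_n^+}$, as required.

If $n$ is odd, then $\bigcup_{\xi<\omega_1}K_{s\con\xi^-}$ is an
initial segment of $K\setminus K_{<s}$, and likewise in $K'$. The
reversed form of Lemma~\ref{cub} gives a large $\alpha_n$ such that $f$
maps $\bigcup_{\xi\ge\alpha_n}K_{s\con\xi^-}$ onto the corresponding
subset of $K'$. Adding this set to $K_{<s}$ gives
$K_{\le s\con\alpha_n^-}$, as required.

The sequence $u$ is one-to-one, so $u\in U$. The sets $K_{\le u\raj n}$
decrease and the sets $K_{<u\raj n}$ increase. Therefore
\[J_u=\bigcap_nK_{u\raj n}=
\bigcap_{n\ {\rm even}}K_{\le u\raj n}\ \setminus
\bigcup_{n\ {\rm odd}}K_{<u\raj n}.\]
The same holds in $K'$, and so $f[J_u]=J'_u$. \qed

\begin{proposition}\label{distinct}
If $X_{n,i}\cong X_{m,j}$, then $n=m$ and $[i]=[j]$.
\end{proposition}

\proof Say $n\le m$. If $n\ge1$, then Lemma~\ref{branch} gives $u$ with
$X_{n-1,\,e(u)+i}\cong X_{m-1,\,e(u)+j}$. After $n$ such steps we have
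$X_{0,\,i+t}\cong X_{m-n,\,j+t}$ for some $t\in\Z$.

A well-ordered subset of $A$ has type at most $\omega_1$. By induction,
the largest type of a well-ordered subset of $A^r$ is the ordinal power
$\omega_1^r$. As $U\cong A^r\times U$ for all $r$, the order $U$
contains all these ordinals and does not embed in any $A^r$. But $U$
embeds in $X_{m-n,\,j+t}$ if $m>n$. Hence $m=n$. Now
$A^{[i+t]}\cong A^{[j+t]}$, and the same invariant gives $[i]=[j]$.
\qed

Let $X=X_{1,0}$ and $Y=X_{1,1}$. By Lemma~\ref{product},
$X^n\cong X_{n,0}$ and $Y^n\cong X_{n,n}$. Together with
Proposition~\ref{distinct}, this proves Theorem~\ref{period}.

\begin{corollary}
Let $m,n\ge1$. The implication
$X^m\cong Y^m\Rightarrow X^n\cong Y^n$ holds for all linear orders
$X,Y$ if and only if $m$ divides $n$.
\end{corollary}

\section{Getting a prescribed threshold}

We turn to Theorem~\ref{threshold}. The order $X$ is defined by a
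recursive equation with $k$ auxiliary orders $P_1,\dots,P_k$. The
equation makes $X^m$ absorb $P_j$ once $m\ge j$, and it makes $X^{k+1}$
absorb $X$. Stationary sets are then used to show that $X^k$ does not
yet absorb $X$.

\subsection{The construction}

Call a nonempty order $W$ {\em absorbing} if $\Q\times W\cong W$. For
every nonempty countable order $D$ we have $D\times\Q\cong\Q$, and
hence $D\times W\cong W$. An absorbing order has coinitiality $\omega$,
and each of its nonempty initial segments contains a convex copy of it.
If $W$ is absorbing and $V$ is nonempty, then $W\times V$ is absorbing.

We use Lindenbaum's theorem (see \cite[Chapter 1]{Ro}): if $P$ is
isomorphic to an initial segment of $Q$, and $Q$ is isomorphic to a
final segment of $P$, then $P\cong Q$. It implies that if
$W\cong L+W+R$, then $L+W\cong W\cong W+R$.

\begin{lemma}\label{csb}
\begin{description}
\item[(i)] If $V+J+V\cvx V$, then $V+J+V\cong V$.
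\item[(ii)] If $V$ and $W$ are absorbing, $V\cvx W$ and $W\cvx V$, then
$V\cong W$.
\end{description}
\end{lemma}

\proof (i) Write $V\cong L+V+J+V+R$. Lindenbaum's theorem, applied at
each of the two copies of $V$, gives $L+V\cong V\cong V+R$. Hence
$V\cong V+J+V$.

(ii) Write $W\cong L+V+R$ and put $J=R+L$. Then
$V+J+V\cvx W+W\cong W\cvx V$, so $V+J+V\cong V$ by (i). We have
$\Z\times(P+Q)\cong\Z\times(Q+P)$ for all $P,Q$, and $V\cong V+V$.
Thus
\[W\cong\Z\times W\cong\Z\times(V+J)\cong\Z\times(V+J+V)
\cong\Z\times V\cong V.\]
\qed

Recursive equations are solved by the usual closing-off. Suppose
$\Psi(W)$ is built from $W$ and fixed orders by finite products and by
sums over fixed index orders. Represent its elements as finite tuples
that record the summands involved. Then $\Psi$ preserves inclusion of
ordered sets and unions of increasing $\omega$-chains. So if
$W_0=\emptyset$ and $W_{n+1}=\Psi(W_n)$, then $W=\bigcup_nW_n$
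satisfies $W=\Psi(W)$. We call $W$ the {\em least solution}.

Fix $k\ge1$ and pairwise disjoint stationary sets
$S_0,\dots,S_k\subseteq\omega_1$. The following orders are modelled on
the orders $\Phi(S)$ of \cite{HSV}. For $j\le k$ let
\[C_j=\sum_{\xi<\omega_1}C_{j,\xi},\qquad
C_{j,\xi}=\left\{\begin{array}{ll}
\omega_1^*&\mbox{if }\xi\in S_j,\\
1&\mbox{if }\xi\notin S_j.\end{array}\right.\]
Put $P_0=1$ and $P_{j+1}=\Q\times C_j\times\Q$ for $j\le k$.

\begin{definition}
$X=\bigcup_nW_n$ is the least solution of
\begin{equation}\label{eqX}
X=\Q\times\Bigl(P_{k+1}+\sum_{j<k}(P_{j+1}\times X\times P_j)
+(X\times P_k\times X\times P_k)\Bigr).
\end{equation}
\end{definition}

The order $X$ is absorbing and has cardinality $\aleph_1$.

\begin{lemma}\label{upper}
If $j\le k$ and $m\ge j$, then $P_j\times X^m\cong X^m$. Moreover,
$X^{k+1}\cong X^{k+2}$.
\end{lemma}

\proof The case $j=0$ is trivial. Assume the claim for some $j<k$, and
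let $m\ge j+1$. By the induction hypothesis and (\ref{eqX}),
\[P_{j+1}\times X^m\cong P_{j+1}\times X\times P_j\times X^{m-1}
\cvx X\times X^{m-1}.\]
Also $X^m\cvx P_{j+1}\times X^m$, and both orders are absorbing. By
Lemma~\ref{csb} they are isomorphic.

Using the case $j=k$ twice, and then (\ref{eqX}), we get
\[X^{k+2}\cong X\times P_k\times X\times P_k\times X^k\cvx X\times X^k.\]
Since $X^{k+1}\cvx X^{k+2}$, Lemma~\ref{csb} applies again. \qed

\subsection{Cuts of uncountable cofinality}

By an {\em $\omega_1$-cut} of an order we mean an initial segment of
cofinality $\omega_1$. Let $j\le k$ and let $T$ be absorbing. We say
that $W$ {\em has the mark} $(j,T)$ if $I\sim C_j\times T$ for some
$\omega_1$-cut $I$ of $W$. This holds in particular if
$C_j\times T\cvx W$. If $V\cvx W$, then $W$ has every mark that $V$
has.

\begin{lemma}\label{unique}
If $T$ and $T'$ are absorbing and $C_j\times T\sim C_i\times T'$, then
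$i=j$ and $T\cong T'$.
\end{lemma}

\proof By Lemma~\ref{cub}, for a cub set of $\alpha$ we have
\[\sum_{\xi\ge\alpha}(C_{j,\xi}\times T)\cong
\sum_{\xi\ge\alpha}(C_{i,\xi}\times T').\]
The left side has coinitiality $\omega_1$ if $\alpha\in S_j$, and
$\omega$ otherwise. The same holds for the right side and $S_i$. Taking
$\alpha\in S_j$ in the cub set, we get $\alpha\in S_i$, so $i=j$.

Now take $\alpha\notin S_j$ in the cub set. The two sides begin with
$T$ and $T'$, so these orders have isomorphic nonempty initial
segments. Hence $T\cvx T'$ and $T'\cvx T$. By Lemma~\ref{csb},
$T\cong T'$. \qed

Consider an $\omega_1$-cut $I$ of a product
$F_1\times\dots\times F_s$, and a strictly increasing $\omega_1$-sequence
cofinal in $I$. Let $t$ be the first coordinate on which the sequence
is not eventually constant. From some point on, the $t$-th coordinates
are nondecreasing, and they generate an $\omega_1$-cut $I_t$ of $F_t$.
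Then
\begin{equation}\label{cut}
I\sim I_t\times F_{t+1}\times\dots\times F_s.
\end{equation}
We say that $I$ {\em comes from} the factor $F_t$.

The order $\Q$ has no $\omega_1$-cuts, and the only $\omega_1$-cut of
$C_j$ is $C_j$ itself. So every $\omega_1$-cut $I$ of $P_{j+1}$
satisfies $I\sim C_j\times\Q$.

A {\em word} is a finite, possibly empty, string of the letters
$X,P_1,\dots,P_k$. We also use it to denote the corresponding product.
A word is {\em $r$-safe} if each occurrence of $X$ in it is immediately
followed by some $P_i$ with $i>r$. A concatenation of $r$-safe words is
$r$-safe.

\begin{lemma}\label{cutsX}
For every $\omega_1$-cut $I$ of $X$ there are $j\le k$ and a word $w$
such that $I\sim C_j\times\Q\times w$ and $w$ is $r$-safe for all
$r<j$.
\end{lemma}

\proof Some $W_n$ contains a strictly increasing $\omega_1$-sequence
cofinal in $I$. We use induction on $n$; note that $n\ge1$. The
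rational coordinate of the sequence is eventually constant. So the
sequence eventually lies in one copy of one summand of (\ref{eqX}). We
apply (\ref{cut}) to that summand, omitting a factor $P_0$ if there is
one.

Suppose the cut comes from a factor $X$. The coordinates of the
sequence in that factor lie in $W_{n-1}$, so the induction hypothesis
gives $j$ and $w_0$ for the cut $I_t$. The factors to its right form a
word $w_1$, which is empty, a single letter $P_i$, or $P_kXP_k$. Then
$j$ and $w=w_0w_1$ are as required.

Otherwise the cut comes from a factor $P_{j+1}$. Let $w$ be the word
formed by the factors to its right, so that
$I\sim C_j\times\Q\times w$. This word is empty, $XP_k$ or $XP_j$ (just
$X$ if $j=0$). In each case it is $r$-safe for all $r<j$. \qed

Now let $F_1\times\dots\times F_s$ be a product whose factors are
letters or $\Q$, and suppose it has the mark $(j,T)$. By (\ref{cut})
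and Lemmas~\ref{unique} and~\ref{cutsX}, some $F_t$ has a mark
$(j,T_0)$ with
\begin{equation}\label{marks}
T\cong T_0\times F_{t+1}\times\dots\times F_s.
\end{equation}
The factor $F_t$ is either $P_{j+1}$ or $X$. In the second case
$T_0\cong\Q\times w$ for a word $w$ that is $r$-safe for all $r<j$.

Note also that $C_k\times\Q\cvx P_{k+1}\cvx X$. Hence, for every
$r\ge0$,
\begin{equation}\label{new}
X^{r+1}\mbox{ has the mark }(k,\Q\times X^r).
\end{equation}

\begin{lemma}\label{lower}
\begin{description}
\item[(A$_r$)] If $r\le j\le k$ and $\Q\times X^r$ has the mark
$(j,T)$, then $X^r\not\cvx T$.
\item[(B$_r$)] If $r<k$ and $w$ is $r$-safe, then
$X^{r+1}\not\cvx\Q\times w\times X^r$.
\end{description}
\end{lemma}

\proof We prove (A$_0$), (B$_0$), (A$_1$), \dots, (B$_{k-1}$),
(A$_k$) in this order. Statement (A$_0$) holds because $\Q$ has no
marks.

Assume (B$_q$) for all $q<r$, and let $(j,T)$ be as in (A$_r$). By
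(\ref{marks}), $T\cong\Q\times w\times X^q$ for some $q<r$ and some
word $w$. As $q<j$, this word is $q$-safe. So $X^{q+1}\not\cvx T$ by
(B$_q$). Since $X^{q+1}\cvx X^r$, we get $X^r\not\cvx T$.

Now assume (A$_r$), and suppose $w$ is a counterexample to (B$_r$). By
(\ref{new}), $\Q\times w\times X^r$ has the mark $(k,\Q\times X^r)$.
Apply (\ref{marks}) to this mark. Since $P_{k+1}$ is not a letter, the
factor $F_t$ is an occurrence of $X$.

If it is one of the last $r$ factors, then $\Q\times X^r$ itself has
the mark $(k,\Q\times X^r)$. This contradicts (A$_r$).

Otherwise it occurs in $w$. It is then followed by a letter $P_i$ with
$r<i\le k$, and after that by a word $w'$. So
\[\Q\times X^r\cong T_0\times P_i\times w'\times X^r.\]
The right side contains a convex copy of
$C_{i-1}\times\Q\times w'\times X^r$. Thus $\Q\times X^r$ has the mark
$(i-1,\Q\times w'\times X^r)$. But $i-1\ge r$ and
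$X^r\cvx\Q\times w'\times X^r$. This again contradicts (A$_r$). \qed

We can now finish the proof of Theorem~\ref{threshold}. By (\ref{new}),
$X^{k+1}$ has the mark $(k,\Q\times X^k)$. By (A$_k$), the order
$X^k\cong\Q\times X^k$ does not. So $X^k\not\cong X^{k+1}$. By
Lemma~\ref{upper}, all $X^n$ with $n>k$ are isomorphic.

Suppose $X^n\cong X^m$ with $1\le n\le k$ and $n<m$. Iterating this
isomorphism, we see that $X^n$ is isomorphic to arbitrarily high powers
of $X$, and hence to $X^{k+1}$. Multiplying by $X^{k-n}$ gives
$X^k\cong X^{k+1}$, a contradiction. \qed

\section{Even powers and orders of cardinality $\aleph_1$}

For $p=2$ the cardinality in Theorem~\ref{period} can be lowered. As in
\cite{HSV}, we use one absorbing order to hide all differences, except
those seen along a cub set of cuts leading to an end of the order.

\begin{proposition}\label{small}
There are linear orders $X$ and $Y$ of cardinality $\aleph_1$ such that
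$X^n\cong Y^n$ if and only if $n$ is even.
\end{proposition}

\proof Given an order $Z$, define $L_0=R_0=1$ and
\[R_{d+1}=\omega_1\times(L_d+Z),\qquad
L_{d+1}=\omega_1^*\times(Z+R_d),\qquad
E_{l,r}=L_l+Z+R_r.\]
Order the pairs $(l,r)$ of natural numbers in type $\omega$. Let $Z$ be
the least solution of
\[Z=\Q\times\Bigl(1+\sum_{(l,r)}
\bigl((Z\times E_{l,r})+Z+E_{l,r}+Z\bigr)\Bigr).\]
Then $Z$ is absorbing, and all these orders $Z$ and $E_{l,r}$ have
cardinality $\aleph_1$.

Fix $E=E_{l,r}$. We have $Z\cvx Z\times E\cvx Z$ and $Z+E+Z\cvx Z$. So
Lemma~\ref{csb} gives
\[Z\times E\cong Z,\qquad Z+L_l+Z\cong Z,\qquad Z+R_r+Z\cong Z.\]
We claim that for every $d$,
\[\begin{array}{lll}
(L_d\times E)+Z\cong L_{d+l}+Z,&Z+(R_d\times E)\cong Z+R_{d+r}
&\mbox{if $d$ is even},\\[1mm]
(L_d\times E)+Z\cong L_{d+r}+Z,&Z+(R_d\times E)\cong Z+R_{d+l}
&\mbox{if $d$ is odd}.
\end{array}\]
For $d=0$ this follows from the isomorphisms just listed. If
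$(L_d\times E)+Z\cong L_c+Z$, then
\[R_{d+1}\times E\cong\omega_1\times\bigl((L_d\times E)+(Z\times E)\bigr)
\cong\omega_1\times(L_c+Z)=R_{c+1}.\]
The step from $R_d$ to $L_{d+1}$ is symmetric. This proves the claim.

It follows that if $a$ and $b$ are odd, then
\[E_{a,b}\times E_{l,r}\cong(L_a\times E)+Z+(R_b\times E)
\cong E_{a+r,\,b+l}.\]
Let $X=E_{1,3}$ and $Y=E_{3,1}$. By induction on $n$, if $n$ is even
then $X^n\cong E_{2n,2n}\cong Y^n$, and if $n$ is odd then
\[X^n\cong E_{2n-1,\,2n+1},\qquad Y^n\cong E_{2n+1,\,2n-1}.\]

It remains to show that $R_d\not\sim R_c$ for $d<c$. We prove this by
induction on $d$, together with the statement that $L_d$ and $L_c$ have
no isomorphic nonempty initial segments. For $d=0$, note that $R_c$ has
no last element and $L_c$ has no first element. If
$R_{d+1}\sim R_{c+1}$, then Lemma~\ref{cub} gives an isomorphism
between a final segment beginning with $L_d$ and one beginning with
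$L_c$. This contradicts the induction hypothesis. The argument for
$L_{d+1}$ and $L_{c+1}$ is symmetric. \qed

\begin{remark}
{\rm The sets $\{n\ge1:X^n\cong Y^n\}$ are closed under addition.
Theorems~\ref{period} and~\ref{threshold} realize all the sets
$\{p,2p,3p,\dots\}$ and $\{k+1,k+2,\dots\}$. We have not determined
which other sets occur. We also do not know whether cardinality
$\aleph_1$ suffices in Theorem~\ref{period} for $p>2$. Finally, our
invariants all come from cuts of uncountable cofinality or
coinitiality, so the method says nothing about the versions of (a) and
(b) restricted to countable orders.}
\end{remark}

\end{document}
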